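# Hamiltonicity of pseudorandom graphs under site percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hamilton cycles in the subgraph induced by a $p$-random set of vertices of an $(n,d,\lambda)$-graph, where $n/d\to\infty$. When $\lambda/d$ is small, we determine the sharp threshold for Hamiltonicity, for every degree $d$. We also show that once $pd$ has order $\log(n/d)$, the subgraph is Hamiltonian exactly when every set of logarithmically many vertices lies on a cycle. If $\lambda=o(d/\log(n/d))$ and the vertices arrive one at a time, a Hamilton cycle appears at the moment the minimum degree reaches two. This spectral condition is best possible. The vertex process therefore differs from the edge process, for which a large constant ratio $d/\lambda$ is known to suffice.

## I. Introduction

### A. Hamilton cycles and random failures

An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, other than the largest, are at most $\lambda$ in absolute value. Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [11] proved that such a graph is Hamiltonian when $d/\lambda$ exceeds an absolute constant. It is natural to ask how much random damage this conclusion survives.

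One may delete edges (*bond percolation*) or vertices (*site percolation*). In the first model the degrees of different vertices are almost independent. In the second, vertices with similar neighbourhoods lose their neighbours together, and a spectral gap does not exclude large groups of such vertices. This paper concerns the second model.

### B. Relevant work

The bond problem is settled. Bollobás [4] and Ajtai, Komlós and Szemerédi [1] showed that the random graph process becomes Hamiltonian when its minimum degree reaches two. Frieze and Krivelevich [13] and Alon and Krivelevich [2] extended this to pseudorandom hosts of large degree. Chen, Chen, Im and Wang [6] recently proved it for all $(n,d,\lambda)$-graphs with $d/\lambda$ above a constant.

Less is known for sites. Ben-Shimon and Krivelevich [3] studied expanders from which a small random set of vertices is removed. Krivelevich [17] located the appearance of a giant component at $p=1/d$. Diskin and Krivelevich [8] found its size and a long cycle in it; see also [9]. Hamiltonicity of random induced subgraphs of dense regular graphs is the subject of a question of Erdős and Faudree, answered by Draganić, Keevash and Müyesser [10]. The dependence on $p$ in that setting is raised in [14].

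The closest earlier result for sparse hosts is due to Ferber, Han, Mao and Vershynin [12, Theorem 6.2]. They show that a random induced subgraph of a spectral expander is again a spectral expander when its average degree is a large multiple of $\log n$. Together with [11], this gives Hamiltonicity for $pd\ge C'\log n$ with a large constant $C'$. Their theorem concerns nearly regular samples, so it does not reach the range in which vertices of small degree appear. Vertex sampling is also a tool in recent work on Hamilton cycles and almost spanning cycles in weaker expanders [5], [7], [20]. To our knowledge, neither the sharp threshold nor a hitting time theorem was known for site percolation on $(n,d,\lambda)$-graphs.

### C. Contributions

We settle both questions. For small $\lambda/d$, the threshold is where $(1-p)^d$ is about $d/n$. For $d\gg\log(n/d)$ this reads
$$pd\sim\log(n/d).$$
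The hitting time theorem holds when $\lambda=o(d/\log(n/d))$, and it can fail when $\lambda$ is any fixed multiple of $d/\log(n/d)$. For small constant $\lambda/d$, we give a local criterion that replaces the minimum degree condition. We do not treat ratios $\lambda/d$ close to one, or bounded $n/d$.

A union bound over all vertex sets fails here, because a large set may have few neighbours in the host. We instead take the union bound over a few representatives of the set, and use the spectral gap to confine the remaining vertices to a small set determined by the representatives. This use of fingerprints goes back to Kleitman and Winston [16]. Treating vertices of small degree separately is classical [4]. We join them into a path by Montgomery's extendability method [19] and close the cycle using [11].

### D. Notation and convention

Throughout,
$$m=n/d,\qquad L=\log m,$$
logarithms are natural, and limits are taken as $m\to\infty$. We assume that $m$ is large in terms of all fixed constants. An event holds *whp* if its probability tends to one.

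For the host graph $G=(V,E)$, we write $\Gamma(v)$ for the neighbourhood of $v$, and set $\Gamma(T)=\bigcup_{v\in T}\Gamma(v)$ and $\deg(v,Y)=|\Gamma(v)\cap Y|$. In any graph $H$ we define $\Gamma_H(X)$ likewise and put $N_H(X)=\Gamma_H(X)\setminus X$. A graph is *$b$-joined* if there is an edge between any two disjoint sets of at least $b$ vertices. A *linear forest* is a union of vertex-disjoint paths. Its *interior* vertices are those of degree two.

### E. Structure of the paper

Section II defines the process, Section III states the results, and Section IV gives examples. Section V collects tools. Section VI deduces Theorems 3.1 and 3.2 from three propositions, which are proved in Sections VII–IX. Sections X and XI prove Theorems 3.3 and 3.4.

## II. The model

Let $G$ be an $(n,d,\lambda)$-graph. Give its vertices independent labels, uniform on $[0,1]$. For $0\le p\le1$, let $V_p$ be the set of vertices with label at most $p$, and let
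$$G_p=G[V_p].$$
For fixed $p$ this is site percolation with parameter $p$. As $p$ increases, the vertices arrive in uniformly random order.

Neither Hamiltonicity nor having minimum degree at least two is monotone in this process, since a new vertex may have few neighbours. We therefore state our results for all $p$ simultaneously. The graph with no vertices is regarded as having neither property.

## III. Main results

### A. The threshold

**Theorem 3.1.** *For every $\varepsilon\in(0,1)$ there is $c>0$ such that, if $\lambda\le cd$, then whp both of the following hold.*

1. *$G_p$ is Hamiltonian for every $p$ with $(1-p)^d\le m^{-1-\varepsilon}$.*
2. *$G_p$ has no vertices or has an isolated vertex, for every $p$ with $(1-p)^d\ge m^{-1+\varepsilon}$.*

The second statement holds for every $d$-regular graph.

### B. A local criterion

**Theorem 3.2.** *For every $\varepsilon\in(0,1)$ there is $c>0$ such that, if $\lambda\le cd$, then whp the following holds for every $p\ge\varepsilon L/d$. The graph $G_p$ is Hamiltonian if and only if every set of at most $\varepsilon L$ of its vertices lies on a common cycle.*

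If $d\ge L$ and $\varepsilon\le1/4$, this describes the whole process. Indeed, for smaller $p$ we have $(1-p)^d\ge m^{-1/2}$, so an isolated vertex violates both conditions as soon as $V_p\neq\emptyset$.

### C. The hitting time

Let $p_*$ be the least $p$ for which $G_p$ has minimum degree at least two.

**Theorem 3.3.** *If $\lambda=o(d/L)$, then whp $G_p$ is Hamiltonian exactly for $p\ge p_*$. Moreover, for every $\omega\to\infty$, whp*
$$|p_*d-L-2\log L|\le\omega .$$

### D. Tightness of the spectral conditions

**Theorem 3.4.**

1. *For every $c>0$ there are $\varepsilon>0$ and $(n,d,\lambda)$-graphs with $m\to\infty$ and $\lambda\le cd$ for which whp $G_p$ is not Hamiltonian when $(1-p)^d=m^{-1-\varepsilon}$.*
2. *For every $\alpha>0$ there are $(n,d,\lambda)$-graphs with $m\to\infty$ and $\lambda\le(\alpha+o(1))d/L$ for which, with probability bounded away from zero, $G_p$ is not Hamiltonian for any $p\le p_*$.*

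Thus $c$ must depend on $\varepsilon$ in Theorem 3.1, and the hypothesis of Theorem 3.3 cannot be weakened.

## IV. Examples

Taking $p=1/2$ in Theorem 3.1 gives a sparse counterpart of the Erdős–Faudree problem. Suppose that $\lambda\le cd$. If $d\ge(1+\varepsilon)\log_2(n/d)$, then almost all of the $2^n$ vertex sets induce a Hamiltonian graph. If $d\le(1-\varepsilon)\log_2(n/d)$, then almost none do.

The Kneser graph, whose vertices are the $k$-subsets of an $r$-set and whose edges join disjoint sets, has $\lambda/d=k/(r-k)$. When $k=o(r)$ it has $L\sim k^2/r$. Theorem 3.1 therefore applies for $\sqrt r\ll k\ll r$, and Theorem 3.3 for $\sqrt r\ll k\ll r^{2/3}$.

The graphs in Theorem 3.4 are obtained from Ramanujan graphs by replacing each vertex with a large independent set. Diskin and Krivelevich [8] used blow-ups to show that small sampled sets need not expand optimally.

## V. Preliminaries

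We use the standard Chernoff bounds [15]. In particular, if $X$ is binomial with parameters $y$ and $p$, then
$$\mathbb P[X\ge a]\le(e\mu/a)^a\qquad(\mu\ge yp,\ a>0).\tag{1}$$
For $0<\delta<1$, put $\psi(\delta)=\delta(2+\log(1/\delta))$. Then
$$\mathbb P[X\le\delta yp]\le(1-p)^{(1-\psi(\delta))y}.\tag{2}$$
Indeed, the left side is at most
$$(1-p)^{(1-\delta)y}\sum_{j\le\delta yp}\frac{(yp)^j}{j!}\le(1-p)^{(1-\delta)y}(e/\delta)^{\delta yp},$$
and $e^p\le1/(1-p)$. The function $\psi$ is increasing, and $\psi(1/90)<0.08$.

Applying the adjacency matrix to the component of $\mathbf 1_Y$ orthogonal to the constants gives
$$\sum_{v\in V}\Big(\deg(v,Y)-\frac{d|Y|}{n}\Big)^2\le\lambda^2|Y|.\tag{3}$$
By Cauchy–Schwarz this yields the mixing lemma,
$$\Big|\sum_{v\in A}\deg(v,B)-\frac dn|A||B|\Big|\le\lambda\sqrt{|A||B|}.\tag{4}$$

We need two results from the literature. A graph $H$ on $h\ge3$ vertices is a *$C$-expander* if $|N_H(X)|\ge C|X|$ whenever $|X|<h/2C$, and there is an edge between any two disjoint sets of size at least $h/2C$.

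**Theorem 5.1** ([11], in the form given in its concluding remarks). *For every sufficiently large $C$, any two vertices of a $C$-expander are joined by a Hamilton path.*

Fix such an integer $C\ge3$, and put $D=C+2$. A subgraph $S\subseteq H$ of maximum degree at most $D$ is *$(D,b)$-extendable* if every $X\subseteq V(H)$ with $1\le|X|\le2b$ satisfies
$$|\Gamma_H(X)\setminus V(S)|\ge(D-1)|X|-\sum_{x\in X\cap V(S)}(\deg_S(x)-1).\tag{5}$$

**Lemma 5.2** ([19, Corollary 3.12]). *Let $H$ be $b$-joined, and let $S$ be a $(D,b)$-extendable subgraph with at most $|V(H)|-10Db$ vertices. Let $u,v$ be distinct vertices of $S$ with degree at most $D/2$ in $S$. Then there is a $u$–$v$ path $P$ of length $2\lceil\log(2b)/\log(D-1)\rceil+1$, with interior outside $S$, such that $S\cup P$ is $(D,b)$-extendable.*

Together they give a way to complete a linear forest to a Hamilton cycle.

**Lemma 5.3.** *Let $H$ be a $b$-joined graph on $h\ge100Db$ vertices. Let $F\subseteq H$ be a linear forest, possibly empty, with no isolated vertices and at most $h/(100\log h)$ vertices. Suppose that*
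$$|N_H(X)\setminus V(F)|\ge D|X|\tag{6}$$
*for every set $X$ of at most $2b$ vertices containing no interior vertex of $F$. Then $H$ is Hamiltonian.*

**Proof.** Let the paths of $F$ have ends $u_i,v_i$, for $1\le i\le k$. Delete the interior of $F$ from $H$ to get $H'$. By (6), the edgeless graph on the $2k$ ends is $(D,b)$-extendable in $H'$.

Apply Lemma 5.2 successively to join $v_i$ to $u_{i+1}$, for $i<k$. Each new path has length at most $2\log h$. The extendable subgraph thus never has more than $h/50$ vertices, so the size condition of the lemma holds at every step. Let $S$ be the final subgraph. If $k\ge1$, then $F\cup S$ is a path $P$ from $u_1$ to $v_k$.

Delete the interior of $P$ from $H$ to get $H''$, taking $H''=H$ if $k=0$. This graph has $h''\ge0.98h$ vertices. Those of its vertices that belong to $S$ have degree zero in $S$. Hence (5) gives $|N_{H''}(X)|\ge(D-2)|X|=C|X|$ for $|X|\le2b$. For $2b<|X|<h''/2C$, joinedness gives
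$$|N_{H''}(X)|\ge h''-|X|-b\ge h''/2\ge C|X|.$$
Also $b\le h''/2C$. So $H''$ is a $C$-expander.

If $k\ge1$, a Hamilton path of $H''$ from $u_1$ to $v_k$ closes $P$ into a Hamilton cycle of $H$. If $k=0$, apply Theorem 5.1 to the ends of any edge. ∎

The last lemma of this section is the second half of Theorem 3.1.

**Lemma 5.4.** *Let $G$ be $d$-regular, fix $\varepsilon\in(0,1)$, and define $p$ by $(1-p)^d=m^{-1+\varepsilon}$. Whp, for every $x\le p$ with $V_x\neq\emptyset$, the graph $G_x$ has an isolated vertex.*

**Proof.** Put $a=m^{-\varepsilon/2}/d$, so that $a\le p$. Let $X$ count the vertices of $V_a$ with no neighbour in $V_p$. Then $\mathbb E X=m^{\varepsilon/2}$.

Write $\phi(u,v)=|\Gamma(u)\cap\Gamma(v)|/d$. This lies in $[0,1]$ and has average $1/m$ over all ordered pairs. Adjacent vertices cannot both be counted by $X$. By convexity,
$$\frac{\mathbb E[X(X-1)]}{(\mathbb EX)^2}\le\frac1{n^2}\sum_{u,v}(1-p)^{-d\phi(u,v)}\le1+\frac{(1-p)^{-d}}m=1+m^{-\varepsilon}.$$
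Chebyshev's inequality gives $X>0$ whp, which covers $a\le x\le p$.

The first vertex to arrive has a neighbour in $V_a$ with probability at most $da=o(1)$. This covers $x\le a$. ∎

## VI. A proof of Theorems 3.1 and 3.2

Fix $\delta\in(0,1/100]$. We choose further constants, depending only on $\delta$, in the following order. Set
$$\kappa=\frac{\delta}{4(D+1)},\qquad\theta=\frac{\kappa^2\delta}{100}.$$
Take $\rho\in(0,\delta/100]$ so small that
$$(8e\rho/\theta)^{\theta/2}\le e^{-2/\delta}.\tag{7}$$
Finally, set
$$\gamma=\frac{\kappa\rho}4,\qquad\beta=\frac{\gamma}{10D},\qquad\eta=\frac\beta{30},\qquad c=\frac{\eta^{3/2}}2 .$$
We assume $\lambda\le cd$ in Sections VI–IX.

For $T\subseteq V$, define
$$Z(T)=\{v\in V:\deg(v,\Gamma(T))\ge\rho d\}.$$
Note that $T\subseteq Z(T)$. If $|T|\le\rho m/2$, then $|\Gamma(T)|\le\rho n/2$. Each vertex of $Z(T)$ then contributes at least $(\rho d/2)^2$ to the sum (3) for $Y=\Gamma(T)$. Therefore
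$$|Z(T)|\le\frac{4\lambda^2}{\rho^2d}|T|\le\rho d|T|.\tag{8}$$

We examine the process on one interval $[p,2p]$ at a time. At *scale* $p$, write
$$\tau=pd,\qquad N=pn=\tau m,\qquad q=\min(2p,1),\qquad R=V_p,\qquad R'=V_q .$$
A vertex $v\in R'$ is *low* if $\deg(v,R)<\delta\tau$. Two low vertices are *linked* if their distance in $G[R']$ is at most four. A *cluster* is a connected component of this relation. By (2),
$$\mathbb E[\text{number of low vertices}]\le2N(1-p)^{(1-\psi(\delta))d}\le2Ne^{-0.9\tau}.\tag{9}$$

The proof rests on the next three propositions.

**Proposition 6.1.** *If $\tau\ge\delta L$, then with probability at least $1-e^{-\tau/2}$ the following hold.*

- **(P1)** *$|R|\ge N/2$, $|R'|\le3N$, and $G[R']$ has maximum degree at most $2\tau/\delta$.*
- **(P2)** *$|Z(T)\cap R'|\le\theta\tau|T|$ for every $T\subseteq R'$ with $|T|\le\rho m/2$.*
- **(P3)** *Every nonempty $U\subseteq R'$ with $|U|\le\gamma N$ spans fewer than $\kappa\tau|U|$ edges.*
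- **(P4)** *$G[R']$ is $\lceil\beta N\rceil$-joined.*

*If $p\ge1/2$, then (P3) and (P4) always hold, whatever the value of $\tau$.*

**Proposition 6.2.**

1. *If $\tau\ge\delta L$, then with probability at least $1-e^{-\tau/4}$ there are at most $Ne^{-\tau/2}$ low vertices, and every cluster has at most $\delta\tau/6$ vertices.*
2. *If $\tau\ge L$, then with probability at least $1-e^{-\tau/2}$ we have $K\subseteq Z(\{v\})$ for every cluster $K$ and every $v\in K$.*

**Proposition 6.3.** *Suppose that $\tau\ge\delta L$ and that the conclusions of Propositions 6.1 and 6.2(1) hold. Let $R\subseteq W\subseteq R'$. Suppose that for every cluster $K$, the graph $G[W]$ contains a linear forest having all of $K\cap W$ in its interior. Then $G[W]$ is Hamiltonian.*

*If there are no low vertices, the same conclusion follows from (P3), (P4) and $|R|\ge N/2$ alone, provided $N$ is large.*

### A. A proof of Theorem 3.1

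Lemma 5.4 gives the second statement. For the first, choose $\delta$ with $\psi(\delta)\le\varepsilon/4$, and define $p_0$ by $(1-p_0)^d=m^{-1-\varepsilon}$. Use the scales $p_0,2p_0,4p_0,\dots$, stopping at the first that is at least $1/2$. Their intervals cover $[p_0,1]$.

At scale $p$, put $\sigma=-d\log(1-p)$. Then $\sigma\ge\tau$ and $\sigma\ge(1+\varepsilon)L$. By (9), a low vertex exists with probability at most
$$2\tau e^{L-(1-\varepsilon/4)\sigma}\le2\sigma e^{-\varepsilon\sigma/4}.$$
Since $\sigma$ at least doubles from one scale to the next, these bounds sum to $o(1)$.

At each scale $p<1/2$ we have $\tau\ge\sigma/2\ge\delta L$. So Proposition 6.1 applies, and its failure probabilities also sum to $o(1)$. At the last scale, (P3) and (P4) always hold, and $|R|\ge N/2$ whp. The last part of Proposition 6.3 now shows that whp $G_x$ is Hamiltonian for all $x\ge p_0$. ∎

### B. A proof of Theorem 3.2

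Only the "if" direction needs proof. Take $\delta=\varepsilon/100$, and use the scales $p=2^j\varepsilon L/d\le1$ with $j\ge0$. Whp the conclusions of Propositions 6.1 and 6.2(1) hold at all of them. By (9), whp there are no low vertices at any of these scales with $\tau\ge2L$. Hence, at every scale, every cluster has at most $\delta L/3$ vertices.

Let $x\in[p,q]$, and suppose that every set of at most $\varepsilon L$ vertices of $G_x$ lies on a cycle. Let $K$ be a cluster. By (P1), only $O(L^2)$ vertices of $R'$ lie in $K\cup\Gamma(K)$, so some $y\in R$ lies outside this set. Take a cycle of $G_x$ through $(K\cap V_x)\cup\{y\}$ and delete $y$. The resulting path has $K\cap V_x$ in its interior. Proposition 6.3 shows that $G_x$ is Hamiltonian. ∎

## VII. A proof of Proposition 6.1

Suppose first that $p\ge1/2$. Then $R'=V$, $\tau\ge d/2$ and $n/2\le N\le n$. By (4), a nonempty set $U$ with $|U|\le\gamma N$ spans at most $(\gamma+c)d|U|/2<\kappa\tau|U|$ edges. This is (P3). Property (P4) also follows from (4), since $c<\beta/2$.

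From now on assume $\tau\ge\delta L$. Then $\tau\to\infty$ and
$$m\le e^{\tau/\delta}.\tag{10}$$
We show that three events, each failing with probability at most $e^{-\tau}$, imply (P1)–(P4).

### A. Establishing (P1)

The size bounds fail with probability $e^{-\Omega(N)}$, by Chernoff's inequality. By (1) and (10), the expected number of vertices of $R'$ with more than $2\tau/\delta$ neighbours in $R'$ is at most
$$2\tau m\,(e\delta)^{2\tau/\delta}\le2\tau e^{-\tau/\delta}.$$
So (P1) fails with probability at most $e^{-\tau}$.

### B. Establishing (P2)

We prove a stronger statement. For $T,T'\subseteq V$ with $1\le|T|\le\rho m/2$, define
$$X(T,T')=Z(T)\cup\big(\Gamma(T)\cap\Gamma(T'\setminus Z(T))\big).$$
A vertex outside $Z(T)$ has fewer than $\rho d$ neighbours in $\Gamma(T)$. Writing $s=|T\cup T'|$ and using (8), we get $|X(T,T')|\le2\rho ds$.

We claim that, with probability at least $1-e^{-\tau}$, all such pairs with $T,T'\subseteq R'$ satisfy
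$$|X(T,T')\cap R'|\le\theta\tau|T\cup T'|.\tag{11}$$
Taking $T'=\emptyset$ then gives (P2).

Condition on $T\cup T'\subseteq R'$. If (11) fails, then at least $\theta\tau s/2$ vertices of $X(T,T')\setminus(T\cup T')$ lie in $R'$. The number of such vertices is binomial with mean at most $4\rho\tau s$. By (1) and (7), the conditional probability of failure is at most $e^{-2\tau s/\delta}$.

There are at most $(3n)^s$ pairs with $|T\cup T'|=s$. By (10), the total failure probability is at most
$$\sum_{s\ge1}\big(3qn\,e^{-2\tau/\delta}\big)^s\le\sum_{s\ge1}\big(6\tau e^{-\tau/\delta}\big)^s\le e^{-\tau}.$$

### C. Establishing (P3)

We deduce (P3) from (P1) and (11). Suppose that it fails. Deleting vertices of small degree one at a time, we find a nonempty $U\subseteq R'$, of size $u\le\gamma N$, such that $G[U]$ has minimum degree at least $\kappa\tau$.

Start with $T=\emptyset$. While some vertex of $U$ has at least $\kappa\tau/2$ neighbours in $U\setminus\Gamma(T)$, add it to $T$. When this stops,
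$$1\le|T|\le\frac{2u}{\kappa\tau}\le\frac{\rho m}2,\tag{12}$$
and every vertex of $U$ has at least $\kappa\tau/2$ neighbours in $U\cap\Gamma(T)$. By (P2), $|Z(T)\cap U|\le2\theta u/\kappa\le u/2$. So $U'=U\setminus Z(T)$ has at least $u/2$ vertices.

Next start with $T'=\emptyset$. While some vertex of $U'$ has at least $\kappa\tau/4$ neighbours in $(U\cap\Gamma(T))\setminus\Gamma(T')$, add it to $T'$. When this stops, put
$$B=U\cap\Gamma(T)\cap\Gamma(T').$$
Since $T'$ is disjoint from $Z(T)$, we have $B\subseteq X(T,T')\cap R'$.

We bound $|B|$ from below in two ways. By construction, $|B|\ge\kappa\tau|T'|/4$. Also, every vertex of $U'$ has at least $\kappa\tau/4$ neighbours in $B$. The degree bound in (P1), followed by (12), therefore gives
$$|B|\ge\frac{(u/2)(\kappa\tau/4)}{2\tau/\delta}=\frac{\kappa\delta u}{16}\ge\frac{\kappa^2\delta}{32}\,\tau|T|.$$
Averaging the two bounds, we obtain
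$$|B|\ge\frac{\kappa^2\delta}{64}\,\tau(|T|+|T'|)>\theta\tau|T\cup T'|.$$
This contradicts (11).

### D. Establishing (P4)

For $T\subseteq V$, put $Y(T)=V\setminus\Gamma(T)$. Define
$$X(T)=\begin{cases}Y(T)&\text{if }|Y(T)|\le\eta n,\\ \{v:\deg(v,Y(T))<\eta d/2\}&\text{otherwise.}\end{cases}$$
In the second case, (3) gives $|X(T)|\le4c^2n/\eta^2=\eta n$. So $|X(T)|\le\eta n$ in both cases.

Suppose that disjoint sets $A,B\subseteq R'$, each of size at least $\beta N$, have no edge between them. Build $T\subseteq A$ by repeatedly adding a vertex of $A$ with at least $\eta d/2$ neighbours in $Y(T)$. The procedure stops with $|T|\le2m/\eta$. The set $X(T)$ then contains $B$ in the first case and $A$ in the second. As $\tau\to\infty$, it contains at least $\beta N/2$ vertices of $R'\setminus T$.

For fixed $T$, this last event is independent of $T\subseteq R'$. By (1), its probability is at most $(4e\eta/\beta)^{\beta N/2}\le e^{-\beta N/2}$. Hence (P4) fails with probability at most
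$$\sum_{s\le2m/\eta}\frac{(2\tau m)^s}{s!}\,e^{-\beta\tau m/2}\le\exp\Big\{m\Big(1+\frac2\eta\log(2\tau)-\frac{\beta\tau}2\Big)\Big\}\le e^{-\tau}.$$
This completes the proof of Proposition 6.1. ∎

## VIII. A proof of Proposition 6.2

Put $s_0=\lceil2/\delta\rceil$. For $s\le s_0$, call a sequence $v_1,\dots,v_s$ of low vertices an *$s$-chain* if, writing $T_i=\{v_1,\dots,v_i\}$, the following hold for each $i<s$:

- $v_{i+1}\notin Z(T_i)$;
- some path in $G[R']$ of length at most four leads from $Z(T_i)$ to $v_{i+1}$.

We first show that
$$\mathbb P[\text{an $s$-chain exists}]\le me^{-3s\tau/4}.\tag{13}$$

Record a chain by listing $v_1$ and then the vertices of the $s-1$ paths, in order. The record has at most $5s$ entries, and there are at most $4^s$ choices for the path lengths.

Given these lengths, every entry after the first belongs to a set of size at most $d$ determined by the earlier entries. This set is either a neighbourhood in $G$ or some $Z(T_i)$, and $|Z(T_i)|\le\rho ds_0\le d$ by (8). An entry either repeats an earlier one, in at most $5s$ ways, or is a new vertex, which lies in $R'$ with probability $q$. So the expected number of possible records contained in $R'$ is at most
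$$2\tau m\cdot4^s(2\tau+5s)^{5s}.\tag{14}$$

Fix a record with $v_{i+1}\notin Z(T_i)$ for all $i<s$, and condition on its vertices lying in $R'$. Each $v_i$ adds at least $(1-\rho)d$ vertices to the union of the earlier neighbourhoods. Since $d\ge\tau\to\infty$, the set $\Gamma(T_s)$ has $y\ge0.9sd$ vertices outside the record.

These $y$ vertices belong to $R$ independently with probability $p$. If all the $v_i$ are low, fewer than $\delta\tau s\le yp/90$ of them do so. By (2), this has probability at most $e^{-0.8s\tau}$. Multiplying by (14) proves (13).

For part (1), Markov's inequality and (9) bound the number of low vertices, except with probability $2e^{-0.4\tau}$. By (13) and (10), an $s_0$-chain exists with probability at most $e^{-\tau/(2\delta)}$. Assume that (P2) holds and that there is no $s_0$-chain.

Suppose that a cluster $K$ has more than $\theta\tau s_0$ vertices. Choose $v_1\in K$. Given $T_i\subseteq K$ with $i<s_0$, the set $K\cap Z(T_i)$ is nonempty, and by (P2) it is not all of $K$. So one of its vertices is linked to some $v_{i+1}\in K\setminus Z(T_i)$. Continuing in this way produces an $s_0$-chain, a contradiction. Thus $|K|\le\theta\tau s_0\le\delta\tau/6$. The failure probabilities sum to at most $e^{-\tau/4}$.

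For part (2), suppose that $v\in K$ and $K\not\subseteq Z(\{v\})$. The same step produces a $2$-chain starting at $v$. When $\tau\ge L$, (13) bounds the probability of a $2$-chain by $e^{-\tau/2}$. ∎

## IX. A proof of Proposition 6.3

Put $H=G[W]$, $h=|W|$ and $b=\lceil\beta N\rceil$. Then $H$ is $b$-joined, $h\ge N/2\ge100Db$, and $2(D+1)b\le\gamma N$.

In the linear forest supplied for a cluster $K$, keep only the edges that meet $K$, and discard isolated vertices. Distinct clusters are at distance more than four, so the resulting forests are vertex-disjoint. Their union $F$ is a linear forest with every low vertex of $W$ in its interior. Each vertex of $F$ is low or is adjacent in $F$ to a low vertex.

It follows that $|V(F)|\le3Ne^{-\tau/2}$. By (P1) and (10), $\log h=O(\tau)$. Hence $|V(F)|\le h/(100\log h)$.

Let $w\in W$ be a vertex that is not interior to $F$. It is not low, so it has at least $\delta\tau$ neighbours in $W$. The low vertices within distance two of $w$ belong to a single cluster, and each accounts for at most three vertices of $F$. So $w$ has at most $\delta\tau/2$ neighbours in $V(F)$. It therefore has at least $\delta\tau/2$ neighbours in $W\setminus V(F)$.

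Suppose that a set $X$ of at most $2b$ such vertices violates (6). Then $U=X\cup(N_H(X)\setminus V(F))$ has size at most $(D+1)|X|\le\gamma N$. The number of edges it spans is at least
$$\frac{\delta\tau|X|}4\ge\frac{\delta\tau|U|}{4(D+1)}=\kappa\tau|U|,$$
contrary to (P3). Thus (6) holds, and Lemma 5.3 shows that $H$ is Hamiltonian.

If there are no low vertices, then $F$ is empty. The argument then uses only (P3), (P4) and $|R|\ge N/2$. ∎

## X. A proof of Theorem 3.3

Take $\delta=1/100$ in Section VI. Counting closed walks of length two gives $nd\le d^2+(n-1)\lambda^2$, so $\lambda^2\ge d/2$. The hypothesis therefore implies $L^2=o(d)$.

It suffices to treat $\omega\to\infty$ growing so slowly that
$$\omega\le\tfrac12\log L,\qquad e^\omega(\lambda L/d)^2\to0.\tag{15}$$
We work at the scale $p$ given by
$$\tau=pd=L+2\log L-\omega .$$
Then $p^2d\to0$ and $m\tau^2e^{-\tau}\sim e^\omega$. By (8), the quantity $z=\max_v|Z(\{v\})|$ is $O(\lambda^2/d)$.

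The theorem follows from the next three statements, each of which holds whp.

- **(A)** No $G_x$ with $x\le p$ has minimum degree at least two.
- **(B)** For $x\ge p$, if $G_x$ has minimum degree at least two, then so do all later graphs. This happens by the time $xd=L+2\log L+\omega$.
- **(C)** For $x\ge p$, if $G_x$ has minimum degree at least two, then it is Hamiltonian.

### A. Establishing (A)

Lemma 5.4, with $\varepsilon=1/3$, covers $x\le a:=L/(2d)$. For $a\le x\le p$, it suffices to find a vertex of $V_a$ with exactly one neighbour in $V_p$.

Let $X$ count such vertices. Each vertex is counted with probability $\pi=a\tau(1-p)^{d-1}$, so $\mathbb EX\sim e^\omega/2\to\infty$.

Let $u\ne v$ have $\phi d$ common neighbours, where $\phi=\phi(u,v)$. If both are counted, then they have different sampled neighbours, or a common one, or are adjacent to each other. Summing over these cases, the probability is at most
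$$a^2(\tau^2+\tau+1)(1-p)^{(2-\phi)d-2}=(1+o(1))\,\pi^2e^{\phi\tau}.$$

Fix $v$. The vertices $u$ with $\phi\ge1/2$ lie in $Z(\{v\})$. For the others, $e^{\phi\tau}\le1+2\phi e^{\tau/2}$ by convexity. Since $\sum_u\phi(u,v)=d$,
$$\frac1n\sum_ue^{\phi(u,v)\tau}\le1+\frac{2e^{\tau/2}}m+\frac{ze^\tau}n=1+o(1)+O\big((\lambda L/d)^2\big)=1+o(1).$$
Thus $\mathbb E[X(X-1)]\le(1+o(1))(\mathbb EX)^2$, and $X>0$ whp.

### B. Establishing (B)

A given vertex has at most one neighbour in $V_x$ with probability at most $(1+xd)e^{1-xd}$. So the expected number of vertices that arrive after time $p$ and have degree at most one on arrival is at most
$$n\int_p^1(1+xd)e^{1-xd}\,dx=O(m\tau e^{-\tau})=O(e^\omega/L)=o(1).$$
Degrees never decrease, so the first assertion follows.

When $xd=L+2\log L+\omega$, the expected number of vertices of $G_x$ with degree at most one is $O(e^{-\omega})$. Since $V_x\ne\emptyset$ whp, the second assertion follows too.

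### C. Establishing (C)

Theorem 3.1 covers $x\ge2p$, so consider $x\in[p,2p]$. Whp the conclusions of Propositions 6.1 and 6.2 hold at scale $p$.

For $v\in V$ and an integer $k\ge2$, call $(v,k)$ *bad* if
$$v\in R',\qquad\big|R'\cap(Z(\{v\})\setminus\{v\})\big|\ge k-1,\qquad\deg\big(v,R\setminus Z(\{v\})\big)\le k .$$
These three events concern disjoint vertex sets, so they are independent. Put $\mu=2pz$, and note that $\tau\mu=O((\lambda L/d)^2)=o(1)$. The second event has probability at most $\mu^{k-1}/(k-1)!$. The third has probability at most
$$\sum_{j\le k}\frac{\tau^j}{j!}(1-p)^{d-z-j}\le e^{1+\mu-\tau}(2\tau)^k .$$
The expected number of bad pairs is therefore at most
$$2\tau m\,e^{1+\mu-\tau}\sum_{k\ge2}\frac{\mu^{k-1}(2\tau)^k}{(k-1)!}=O\big(m\tau^2e^{-\tau}\cdot\tau\mu\big),$$
which is $o(1)$ by (15). Assume that there are none.

Suppose that $G_x$ has minimum degree at least two. Let $K$ be a cluster with $|K\cap V_x|=k\ge1$. We claim that each $v\in K\cap V_x$ has at least $k+1$ neighbours in $V_x\setminus K$. For $k=1$ this is the degree assumption. For $k\ge2$ it holds because $K\subseteq Z(\{v\})$ and $(v,k)$ is not bad.

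We now put the vertices of $K\cap V_x$ into a linear forest one at a time, joining each to two vertices of $V_x\setminus K$. Suppose that $i\le k-1$ of them have been placed, and that the forest has $r$ paths. Exactly $i-r$ vertices outside $K$ are interior. So the next vertex has at least $k+1-(i-r)\ge r+2$ neighbours in $V_x\setminus K$ that are not interior.

If $r=0$, any two of these will do. If $r\ge1$, there are at least three, so we can choose two that are not the ends of one path. In either case, joining the new vertex to them leaves a linear forest.

The final forest has $K\cap V_x$ in its interior. By Proposition 6.3, $G_x$ is Hamiltonian. This proves (C), and with it Theorem 3.3. ∎

## XI. A proof of Theorem 3.4

We use the graphs of Lubotzky, Phillips and Sarnak [18]. Let $r\equiv1\pmod4$ and $r'\equiv1\pmod{4r}$ be primes with $r'>r^3$. By quadratic reciprocity, $r$ is a square modulo $r'$. Their construction gives a graph $H$ on $h=r'(r'^2-1)/2$ vertices that is regular of degree $k=r+1$. Its nontrivial eigenvalues are at most $2\sqrt r$ in absolute value, and its girth is at least $2\log_rr'\ge6$.

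Obtain $G$ by replacing each vertex of $H$ with an independent class of $h^2$ vertices, and each edge with a complete bipartite graph. Then
$$n=h^3,\qquad d=kh^2,\qquad m=h/k,\qquad\lambda\le2d/\sqrt k .$$

Let $t=pd=O(L)$. Let $P_i$ be the number of vertices of $V_p$ in class $i$, and let $Q_i$ be the sum of the $P_j$ over the neighbours $j$ of $i$ in $H$. Since $np^2\to0$, we may treat the $P_i$ as independent Poisson variables of mean $t/k$, at a cost of $o(1)$ in total variation. Then $Q_i$ is Poisson with mean $t$ and is independent of $P_i$. The pairs $(P_i,Q_i)$ for vertices at mutual distance at least three are independent.

### A. The first statement

Fix $r$ with $2/\sqrt k\le c$, let $r'\to\infty$, and put $\varepsilon=1/\sqrt k$. At the value of $p$ in the statement, $t\sim(1+\varepsilon)L$.

Let $j=\lceil\varepsilon t\rceil$. By Stirling's formula,
$$\mathbb P[P_i=j,\ Q_i=j-1]=\exp\{-(1-\varepsilon)^2t+O(\log t)\}=m^{-(1+\varepsilon)(1-\varepsilon)^2+o(1)}.$$
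Here $(1+\varepsilon)(1-\varepsilon)^2<1$. Since $H$ has $\Omega(m)$ vertices at mutual distance at least three, whp this event occurs for some $i$. Then $G_p$ has an independent set of size $j$ with only $j-1$ neighbours, so it is not Hamiltonian.

### B. The second statement

Let $r\to\infty$. By the Siegel–Walfisz theorem we may choose $r'$ with $\log r'\sim\alpha\sqrt r/6$. Then $k\sim4L^2/\alpha^2$ and $\lambda\le(\alpha+o(1))d/L$.

Take $t=L+2\log L+y$, where $e^{-y}(1+\alpha^2/16)=1/2$. Consider the events
$$A_i=\{P_i=2,\ Q_i=2\},\qquad B_i=\{P_i\ge1,\ Q_i\le1\}.$$
Direct calculation gives
$$\sum_i\mathbb P[A_i]\sim\frac{mt^4e^{-t}}{4k}\to\frac{\alpha^2e^{-y}}{16},\qquad\sum_i\mathbb P[B_i]\le mt(1+t)e^{-t}\to e^{-y}.$$

Condition on $A_i$. This excludes $B_i$, and does not affect $A_j$ or $B_j$ when $j$ is at distance at least three from $i$. At most $k^2$ vertices $j\ne i$ are closer. By the girth bound, each of them has at least $k-1$ neighbours outside the closed neighbourhood of $i$. So $\mathbb P[Q_j\le2\mid A_i]=O(t^2e^{-t})$, and these vertices contribute $o(1)$ in total.

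Thus, given $A_i$, with probability at least $1/2-o(1)$ no other $A_j$ and no $B_j$ occurs. Summing over $i$, with probability bounded away from zero some $A_i$ holds and no $B_j$ does. In that event $G_p$ has minimum degree at least two, so $p_*\le p$. Moreover, $G_p$ contains two vertices of degree two with the same two neighbours.

Given $V_p$, these four vertices all lie in $V_{p/2}$ with probability $1/16$. If they do, then for $p/2\le x\le p$ every Hamilton cycle of $G_x$ would have to contain the $4$-cycle they form. This is impossible, since whp $|V_{p/2}|>4$. Finally, by Lemma 5.4 with $\varepsilon=1/3$, whp no $G_x$ with $x\le p/2$ is Hamiltonian. ∎
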